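\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\p}{\partial}
\newcommand{\pbp}{\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Non-Dini solutions to the complex Monge-Amp\`ere equation]
{Non-Dini solutions to the complex Monge-Amp\`ere equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J.~Wang and W.~Wang found a pluripotential and viscosity solution of $\det(\pbp u)=1$ on $\bD\times\bC^{n-1}$ which belongs to $W^{1,2}_{loc}\cap W^{2,1}_{loc}$, admits no better exponent in either space, and fails to be Dini continuous. We give a short elementary proof of their theorem. The complex Hessian is a sum of squares from which the determinant can be read off, and Hadamard's inequality converts the $W^{2,1}$ bound into the equation across the singular hyperplane. The same argument yields entire toric solutions with any H\"older exponent in $(0,1)$.
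\end{abstract}

\maketitle

\section{Introduction}

A function that is not twice differentiable may solve a complex Monge-Amp\`ere equation in the pluripotential sense of Bedford and Taylor \cite{BT1}, or in the viscosity sense \cite{CIL,EGZ,WangY}. Neither notion forces much interior regularity, even for the equation
\begin{equation}\label{maineq}
\det(\pbp u)=1
\end{equation}
on a domain of $\bC^n$, $n\geq2$, where $\pbp u=(u_{j\bar k})$ is the complex Hessian. The purpose of this note is to give a simpler proof of the following theorem of J.~Wang and W.~Wang.

\begin{theo}[\cite{WW1}]\label{main1}
For every $n\geq 2$, equation \eqref{maineq} has continuous solutions on $\bD\times\bC^{n-1}$, in both the pluripotential and the viscosity sense, which belong to $W^{1,2}_{loc}\cap W^{2,1}_{loc}$, belong to no $W^{1,p}_{loc}$ with $p>2$ and to no $W^{2,q}_{loc}$ with $q>1$, and are not Dini continuous.
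\end{theo}

Here $\bD\subset\bC$ is the open unit disc, and Dini continuity means that $\int_0^1\omega(r)r^{-1}\,dr$ is finite, $\omega$ being the modulus of continuity. We write $z=(z_1,z')=(z_1,z_2,z'')$, with $z''$ absent if $n=2$, and put $H=\{z_1=0\}$. The solution we use is that of \cite{WW1} in dimension two, with squares added in the remaining variables.

\begin{ex}\label{exa1}
With $s=z_2+\bar z_2$ and $t=-\log|z_1|^2$, let
\[
u(z)=\frac{s^2}{2t}+(t+2)|z_1|^2+|z''|^2,
\]
extended continuously to $\bD\times\bC^{n-1}$ by $u=|z''|^2$ on $H$.
\end{ex}

The argument also gives the second theorem of \cite{WW1}. It concerns toric solutions, that is, solutions depending only on $|z_1|,\dots,|z_n|$.

\begin{theo}[\cite{WW1}]\label{main2}
Equation \eqref{maineq} has two families of toric pluripotential and viscosity solutions on $\bC^n$, each indexed by $\alpha\in(0,1)$, with the following regularity. The optimal local H\"older exponent is $\alpha$, and the solution lies in $W^{2,p}_{loc}$, $p\geq1$, exactly when $p<\frac{2}{2-\alpha}$. This threshold takes every value in $(1,2)$.
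\end{theo}

\begin{ex}\label{exa2}
For $\gamma=\alpha$ and for $\gamma=2-\alpha$, let
\[
w(z)=|z_1|^{\gamma}|z_2|^2+\frac{4}{(2-\gamma)^2}|z_1|^{2-\gamma}+|z''|^2 .
\]
\end{ex}

For $n=2$ these functions, too, come from \cite{WW1}. Earlier singular solutions of Pogorelov type are due to B\l ocki \cite{Blo} and He \cite{He}. Pan and Zhang \cite{PZ} recovered Example \ref{exa1} in their study of solutions that are quadratic in one variable.

The main issue in Theorem \ref{main1} is whether the equation holds across $H$. We know of two treatments. In \cite{WW1}, one replaces $|z_1|^2$ by $|z_1|^2+\eps$, computes the Hessian and the determinant of the resulting function, and estimates a singular error integral. In the sequel \cite{WW2}, which also constructs much rougher solutions, the example is obtained by a partial Legendre transform and is extended across $H$ by general theory. The pluripotential equation comes from the removable singularity theorem for plurisubharmonic functions, together with the theorem of \cite{BT2} that the Monge-Amp\`ere measure of a bounded plurisubharmonic function does not charge pluripolar sets. The viscosity equation is then deduced from the comparison principle and the equivalence theorem for subsolutions in \cite{EGZ}. On either route, the Sobolev regularity is a separate task.

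Our observation is that this last task, which the theorem requires anyway, makes both the error estimate and the general theory unnecessary. Once $u\in W^{2,1}_{loc}$ is known, plurisubharmonicity can be checked almost everywhere. Moreover, $u_{1\bar1}$ is the only diagonal entry of $\pbp u$ that is not locally bounded, so Hadamard's determinant inequality gives, locally, the \emph{linear} bound
\begin{equation}\label{key}
(dd^cu)^n\leq C\,u_{1\bar1}\,dV .
\end{equation}
The right-hand side has an integrable density, and hence there is no mass on $H$. From pluripotential theory we need only the definition of the operator. There are two smaller savings. Off $H$, we complete a square instead of expanding a determinant. The three negative assertions of the theorem all follow from one lower bound on $u$ itself, with no lower bounds on its derivatives.

Several ingredients besides the examples are borrowed. Raising the dimension by adding $|z''|^2$ appears in \cite{PZ,WW2}. The short test function argument on $H$ is that of \cite{WW1}; see also \cite{He}. The sum of squares \eqref{levi} is the usual way of writing the semi-flat metrics of Greene, Shapere, Vafa and Yau \cite{GSVY}; see \cite[Example 2.2]{GW}. Volume-preserving holomorphic maps, which we use for Example \ref{exa2}, are used to produce toric solutions in \cite{WW2}, whose authors thank Y.~Yuan for the method.

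{\it Organization.} Section \ref{sec2} fixes the two notions of solution. Theorem \ref{main1} is proved in Section \ref{sec3}, and Theorem \ref{main2} in Section \ref{sec4}.

\section{Preliminary}\label{sec2}

Let $dd^c=2\sqrt{-1}\,\pbp$, and let $dV$ be Lebesgue measure on $\bC^n$. For a continuous plurisubharmonic function $u$, the closed positive currents $(dd^cu)^k$ are defined in \cite{BT1} by
\[
(dd^cu)^0=1,\qquad (dd^cu)^{k+1}=dd^c\big(u\,(dd^cu)^k\big).
\]
On an open set where $u$ is smooth, $(dd^cu)^n=4^nn!\det(\pbp u)\,dV$. Accordingly, $u$ is a \emph{pluripotential solution} of \eqref{maineq} if $(dd^cu)^n=4^nn!\,dV$. The following standard fact is immediate from the definition.

\begin{lem}\label{conv}
If continuous plurisubharmonic functions $u_j$ converge locally uniformly to $u$, then $(dd^cu_j)^k\to(dd^cu)^k$ weakly for $0\leq k\leq n$.
\end{lem}

\begin{proof}
Suppose inductively that $T_j=(dd^cu_j)^k$ tends to $T=(dd^cu)^k$. Being positive, the $T_j$ have locally uniformly bounded mass. Hence $u_jT_j=(u_j-u)T_j+uT_j\to uT$, and we apply $dd^c$.
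\end{proof}

\begin{defi}[\cite{CIL,EGZ}]\label{vis}
A continuous function $u$ is a \emph{viscosity solution} of \eqref{maineq} if the following hold for every point $a$ and every $C^2$ function $\varphi$ near $a$.
\begin{enumerate}
\item[(i)] If $u-\varphi$ has a local maximum at $a$, then $\pbp\varphi(a)\geq0$ and $\det(\pbp\varphi(a))\geq1$.
\item[(ii)] If $u-\varphi$ has a local minimum at $a$ and $\pbp\varphi(a)\geq0$, then $\det(\pbp\varphi(a))\leq1$.
\end{enumerate}
\end{defi}

Both conditions hold at $a$ when $u$ is a smooth plurisubharmonic solution near $a$, since the determinant is monotone on semipositive matrices.

Finally, we recall Hadamard's inequality: a semipositive Hermitian matrix $A$ satisfies
\begin{equation}\label{had}
0\leq\det A\leq A_{1\bar1}A_{2\bar2}\cdots A_{n\bar n}.
\end{equation}

\section{A solution that is not Dini continuous}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main1}]
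Let $u$ be as in Example \ref{exa1}, and put $r=|z_1|$. We begin with two observations about its second derivatives.

Off $H$, the functions $s$ and $t$ are pluriharmonic, with $\p s=dz_2$ and $\p t=-dz_1/z_1$. The real Hessian of $s^2/(2t)$ in the variables $(s,t)$ is the square $t^{-1}(ds-\frac st\,dt)^2$. Also, $\p_{\bar z_1}\p_{z_1}[(t+2)r^2]=\p_{\bar z_1}[(t+1)\bar z_1]=t$. The chain rule therefore gives
\begin{equation}\label{levi}
\sum_{j,k}u_{j\bar k}\,\xi_j\bar\xi_k
=t\,|\xi_1|^2+\frac1t\,\Big|\xi_2+\frac{s}{tz_1}\,\xi_1\Big|^2+|\xi''|^2 .
\end{equation}
After a shear, this is the diagonal form with entries $t,t^{-1},1,\dots,1$. Since $t>0$, the function $u$ is a smooth plurisubharmonic solution of \eqref{maineq} off $H$.

Next, on a compact subset of $\bD\times\bC^{n-1}$, the function $t$ has a positive lower bound, $\nabla t=O(r^{-1})$, and $\nabla^2t=O(r^{-2})$. Thus $\nabla^k(1/t)=O(r^{-k}t^{-2})$ and $\nabla^k[(t+2)r^2]=O(r^{2-k}t)$ for $k=1,2$, so that off $H$
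\[
|\nabla u|^2+|\nabla^2u|\leq\frac{C}{r^2t^2}.
\]
The right-hand side is locally integrable, because $r\,dr/(r^2t^2)=\frac12\,d(1/t)$. Almost every line parallel to a given real coordinate axis misses $H$. Integration by parts along such lines shows that these pointwise derivatives are the weak derivatives of $u$. Hence $u\in W^{1,2}_{loc}\cap W^{2,1}_{loc}$.

\smallskip
{\it 1.\,The pluripotential equation.}

Let $u^\eps=u*\rho_\eps$, where $\rho_\eps\geq0$ is a standard mollifier. Since $u\in W^{2,1}_{loc}$, we have $\pbp u^\eps=(\pbp u)*\rho_\eps\geq0$. As $u^\eps\to u$ locally uniformly, $u$ is plurisubharmonic. The entries $u_{2\bar2}=1/t$ and $u_{j\bar j}=1$ $(j\geq3)$ are locally bounded. So on any relatively compact open set, \eqref{had} gives
\[
\det(\pbp u^\eps)\leq u^\eps_{1\bar1}u^\eps_{2\bar2}\cdots u^\eps_{n\bar n}\leq C\,u_{1\bar1}*\rho_\eps
\]
for all small $\eps$, with $C$ independent of $\eps$. Letting $\eps\to0$ and using Lemma \ref{conv}, we obtain \eqref{key}. Since $u_{1\bar1}\in L^1_{loc}$, the measure $(dd^cu)^n$ vanishes on the Lebesgue null set $H$. It equals $4^nn!\,dV$ off $H$, and therefore everywhere.

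\smallskip
{\it 2.\,The viscosity equation.}

Only points $a=(0,a')\in H$ need attention. We use the identity
\begin{equation}\label{growth}
u(z_1,z')-u(0,z')=\frac{s^2}{2t}+(t+2)r^2 .
\end{equation}
If $u-\varphi$ had a local maximum at $a$, then for small $z_1\neq0$
\[
\varphi(z_1,a')+\varphi(-z_1,a')-2\varphi(a)\geq 2tr^2 .
\]
This is impossible, since the left-hand side is $O(r^2)$ and $t\to\infty$. So condition (i) of Definition \ref{vis} is vacuous at $a$. If $u-\varphi$ has a local minimum at $a$, then $\varphi_{2\bar2}(a)\leq0$, because $u|_H$ does not depend on $z_2$. If also $\pbp\varphi(a)\geq0$, then \eqref{had} gives $\det(\pbp\varphi(a))=0$. This proves (ii).

\smallskip
{\it 3.\,Sharpness of the regularity.}

Fix $z'$ with $s\neq0$. By \eqref{growth}, the modulus of continuity of the slice $u(\cdot,z')$ at the origin is at least $s^2/(4|\log r|)$, and
\[
\int_0^{1/2}\frac{dr}{r|\log r|}=\infty .
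\]
So this slice, and with it $u$, fails to be Dini continuous, even locally.

If $u$ belonged to $W^{1,p}_{loc}$ with $p>2$, or to $W^{2,q}_{loc}$ with $q>1$, then by Fubini's theorem almost every slice would belong to the same space on $\bD$. In two real dimensions, continuous functions in either space are locally H\"older continuous, by the Sobolev--Morrey embedding. This contradicts the preceding paragraph.
\end{proof}

\begin{rem}\label{used}
Parts 1 and 2 used only the following properties of $u$:
\begin{enumerate}
\item[(a)] $u$ is continuous, lies in $W^{2,1}_{loc}$, and is a smooth plurisubharmonic solution of \eqref{maineq} off $H$;
\item[(b)] $u_{j\bar j}\in L^\infty_{loc}$ for $j\geq2$;
\item[(c)] $u|_H$ is independent of $z_2$, and for each $z'$ the quotient $\big(u(z_1,z')-u(0,z')\big)/|z_1|^2$ tends to $+\infty$ as $z_1\to0$.
\end{enumerate}
\end{rem}

\section{Two toric families with prescribed H\"older exponent}\label{sec4}

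\begin{proof}[Proof of Theorem \ref{main2}]
Let $w$ be as in Example \ref{exa2}. It is continuous and toric. With $r=|z_1|$, it has the form
\[
w=A\,r^{\alpha}+B\,r^{2-\alpha}+|z''|^2,
\]
where $A$ and $B$ are $|z_2|^2$ and $4(2-\gamma)^{-2}$ in one order or the other. In particular, $A>0$ when $z_2\neq0$.

\smallskip
{\it 1.\,The exponents.}

Since $\alpha<1<2-\alpha$, this form shows that the optimal local H\"older exponent of $w$ is $\alpha$. It also shows that, locally uniformly in $z'$ as $r\to0$,
\[
|\nabla w|+|\nabla^2w|=O(r^{\alpha-2}),\qquad
\p_r^2w=\big(\alpha(\alpha-1)A+o(1)\big)r^{\alpha-2}.
\]
As in Section \ref{sec3}, the pointwise derivatives are the weak ones. Hence, for $p\geq1$, we have $w\in W^{2,p}_{loc}$ exactly when $(2-\alpha)p<2$. This includes $p=1$.

\smallskip
{\it 2.\,The equation.}

Near a point off $H$, choose a branch of $\log z_1$. Then $w=|\Phi|^2$ for the holomorphic map
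\[
\Phi(z)=\Big(\frac{2}{2-\gamma}\,z_1^{1-\gamma/2},\ z_1^{\gamma/2}z_2,\ z''\Big).
\]
Its Jacobian matrix is triangular, with diagonal $z_1^{-\gamma/2},z_1^{\gamma/2},1,\dots,1$. So $\pbp w>0$ and $\det(\pbp w)=|\det\Phi'|^2=1$ off $H$. Together with part 1, this gives property (a) of Remark \ref{used}. Property (b) holds because $w_{2\bar2}=r^\gamma$ and $w_{j\bar j}=1$ for $j\geq3$. Property (c) holds because $w|_H=|z''|^2$ and $w(z_1,z')-w(0,z')\geq r^{2-\gamma}$. Thus $w$ solves \eqref{maineq} on $\bC^n$ in both senses.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT1} E.~Bedford and B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{BT2} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{Blo} Z.~B\l ocki, \emph{On the regularity of the complex Monge-Amp\`ere operator}, Contemp. Math. \textbf{222} (1999), 181--189.

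\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{EGZ} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Viscosity solutions to degenerate complex Monge-Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1059--1094.

\bibitem{GSVY} B.~Greene, A.~Shapere, C.~Vafa and S.-T.~Yau, \emph{Stringy cosmic strings and noncompact Calabi-Yau manifolds}, Nuclear Phys. B \textbf{337} (1990), 1--36.

\bibitem{GW} M.~Gross and P.~M.~H.~Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. \textbf{55} (2000), 475--546.

\bibitem{He} W.~He, \emph{On the regularity of the complex Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1719--1727.

\bibitem{PZ} Y.~Pan and Y.~Zhang, \emph{Non-quadratic solutions to the Monge-Amp\`ere equation}, arXiv:2504.17625.

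\bibitem{WW1} J.~Wang and W.~Wang, \emph{Singular solutions to the complex Monge-Amp\`ere equation}, arXiv:2407.21667.

\bibitem{WW2} J.~Wang and W.~Wang, \emph{Singular solutions to the complex Monge-Amp\`ere equation II}, arXiv:2610.28606.

\bibitem{WangY} Y.~Wang, \emph{A viscosity approach to the Dirichlet problem for complex Monge-Amp\`ere equations}, Math. Z. \textbf{272} (2012), 497--513.

\end{thebibliography}

\end{document}
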